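\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1.4in,vmargin=1.25in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
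\newcommand{\Aut}{\operatorname{Aut}}

\tikzset{over/.style={preaction={draw=white,line width=3.5pt}}}
\newcommand{\cross}[3]{%
  \draw (#2,#3) to[out=90,in=-90] (#1,#3+1);
  \draw[over] (#1,#3) to[out=90,in=-90] (#2,#3+1);}

\title{A short proof that property F implies weak integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a simpler proof of the recent theorem that a non-degenerate pivotal
braided fusion category with property F is pseudo-unitary and weakly integral.
Writing two Temperley--Lieb projections as sums of loops, we show that property
F reverses the Cauchy--Schwarz inequality between categorical and
Frobenius--Perron dimensions. The pivotal structure need not be spherical, and
the only fact needed about finite braid images is that their elements have
eigenvalues of absolute value one. The proof also yields one explicit sequence
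of pure braids that detects the failure of weak integrality in every
non-degenerate pivotal braided fusion category.
\end{abstract}

\maketitle

\section{Introduction}

Each object $X$ of a braided fusion category $\C$ over $\mathbb C$ gives
representations
\[
\rho_{X,n}:B_n\longrightarrow\Aut(X^{\otimes n}),\qquad n\ge2,
\]
in which the generator $\sigma_i$ acts by the braiding $c_{X,X}$ on the factors
$i$ and $i+1$. One says that $\C$ has \emph{property F} when all these
representations, for all objects $X$, have finite image. One calls $\C$
\emph{weakly integral} when $\FP(\C)$ is an integer, and \emph{pseudo-unitary}
when $\FP(\C)$ equals the global dimension $\dim(\C)$.

\begin{conjecture}[Naidu--Rowell {\cite{NR}}]
For braided fusion categories, property F is equivalent to weak integrality.
\end{conjecture}

Property F was established for group-theoretical categories in \cite{ERW} and
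for weakly group-theoretical ones in \cite{GN}. The implication from property F
to weak integrality was recently proved for non-degenerate pivotal categories
by Li and Ruan \cite{LR} and, independently, by Asher, Berean-Dutcher,
C\'ordova, Parra-Martinez and Tuddenham \cite{ABCPT}. We give a simpler proof of
their result, in the form of \cite[Theorem~1.1]{ABCPT}.

\begin{theorem}\label{thm:main}
Suppose that a non-degenerate pivotal braided fusion category $\C$ has property
F. Then every Galois conjugate of $\C$, including $\C$ itself, is
pseudo-unitary, and $\dim(\C)=\FP(\C)$ is an integer. This applies in particular
to modular categories.
\end{theorem}

Let $d_Z$ be the categorical dimension of a simple object $Z$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_Z|d_Z|\FP(Z)\le\sqrt{\dim(\C)\FP(\C)},
\end{equation}
and equality forces $\C$ to be pseudo-unitary. We show that property F implies
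the opposite inequality.

For simple $X$, consider the two Temperley--Lieb projections on
$X\otimes X^*\otimes X$. Their product has the eigenvalue $|d_X|^{-2}$. By
non-degeneracy, each projection is a linear combination of loops around two
strands, and any product of these loops is a partial trace of a single pure
braid. That braid has finite order, so the triangle inequality bounds its trace.
The outcome is
\[
\dim(\C)\le|d_X|\sum_Z|d_Z|\FP(Z).
\]
Some simple object has $|d_X|^2=\dim(\C)/\FP(\C)$, and for this object we obtain
the reverse of~\eqref{eq:CS}.

Section~\ref{sec:prelim} collects standard facts about traces and the
$S$-matrix. Section~\ref{sec:loop} proves the last inequality, and
Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:explicit} extracts
explicit braids of infinite order from the proof.

\medskip
\noindent\textbf{Relation to earlier work:}
The proofs in \cite{LR,ABCPT} make the linear span of each braid image into a
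$C^*$-algebra, bound the categorical trace on its unitary elements, and study
the elements attaining the bound by means of the block decomposition of the
algebra. Non-spherical structures are handled by sphericalisation in \cite{LR}
and by following the phases of the dimensions in \cite{ABCPT}. None of these
steps occurs here: we estimate traces of individual braids, and the only
equality case we need is that of~\eqref{eq:CS}.

We take three ideas from those papers: the use of the simple object attached to
the Frobenius--Perron character, the removal of a constant from a trace estimate
by adding strands and taking roots, and the final Galois argument. The
expression of the projection onto the unit as a sum of loops is the familiar
killing property of the Kirby colour \cite[\S3.1]{BK}, and the relation between
the two projections is the Temperley--Lieb--Jones relation \cite{J}. Growth of
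quantum invariants was used to detect mapping classes of infinite order by
Detcherry and Kalfagianni \cite{DK}. What we add is the dimension bound of
Lemma~\ref{lem:dimension} and its comparison with~\eqref{eq:CS}. Both \cite{LR}
and \cite{ABCPT} also cover certain degenerate categories, which we do not treat.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a pivotal braided fusion category over $\mathbb C$, which we
may take to be strict. Sums over $W$ or $Z$ run over the isomorphism classes of
simple objects. \emph{Non-degenerate} means that $\one$ is the only simple object
whose double braiding with every object is the identity. A \emph{character} is a
unital homomorphism from the fusion ring to $\mathbb C$.

\subsection{Traces and dimensions}
The pivotal structure provides morphisms
\begin{align*}
\coev_X&:\one\to X\otimes X^*,&\ev_X&:X^*\otimes X\to\one,\\
\coev'_X&:\one\to X^*\otimes X,&\ev'_X&:X\otimes X^*\to\one,
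\end{align*}
and the pair in each row satisfies the zigzag identities. The right partial trace
of $F\in\End(V\otimes Z)$ is
\[
\ptr_Z(F)=(\id_V\otimes\ev'_Z)(F\otimes\id_{Z^*})(\id_V\otimes\coev_Z).
\]
A morphism acting on $V$ alone can be moved out of $\ptr_Z$ on either side.
Taking $V=\one$ gives the categorical trace $\Tr$, which is cyclic and satisfies
$\Tr\circ\ptr_Z=\Tr$. The dimensions are $d_X=\ev'_X\coev_X$ and
$d_{X^*}=\ev_X\coev'_X$.

Both $d$ and $\FP$ are characters. For simple $X$ we have $d_X\ne0$
\cite[Proposition~4.8.4]{EGNO} and $d_{X^*}=\overline{d_X}$
\cite[Proposition~2.9]{ENO}. Also $|d_X|\le\FP(X)$, because $d_X$ is an
eigenvalue of the fusion matrix of $X$, whose spectral radius is $\FP(X)$. We put
\[
D=\dim(\C)=\sum_Zd_Zd_{Z^*}=\sum_Z|d_Z|^2,
\]
and recall that $\FP(\C)=\sum_Z\FP(Z)^2$ is an algebraic integer.

\subsection{Pure braids}\label{ssec:pure}
A pure braid on $n$ strands acts on every product $V=V_1\otimes\dots\otimes V_n$
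of simple objects. Let $R$ be the direct sum of all the simple objects. By
naturality of the braiding, the action on $V$ is the restriction of $\rho_{R,n}$
to a summand of $R^{\otimes n}$. So if $\C$ has property F, the resulting
automorphism $g$ of $V$ has finite order. Its eigenvalues on each space
$\Hom(W,V)$ are then roots of unity, and, with $\tr$ the ordinary trace,
\begin{equation}\label{eq:finite}
\begin{aligned}
|\Tr(g)|&=\Bigl|\sum_Wd_W\tr\bigl(g|_{\Hom(W,V)}\bigr)\Bigr|\\
&\le\sum_W\FP(W)\dim\Hom(W,V)=\FP(V).
\end{aligned}
\end{equation}
This is our only use of property F.

\subsection{Galois conjugation}\label{ssec:galois}
Applying a field automorphism $\sigma$ of $\mathbb C$ to all structure constants
of $\C$ gives a pivotal braided fusion category $\C^\sigma$, a \emph{Galois
conjugate} of $\C$. (Every automorphism of $\overline{\mathbb Q}$ extends to
$\mathbb C$, so this includes the conjugates defined through a model over
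$\overline{\mathbb Q}$.) The fusion rules do not change and $d_X$ becomes
$\sigma(d_X)$. Hence
\begin{equation}\label{eq:galois}
\FP(\C^\sigma)=\FP(\C),\qquad\dim(\C^\sigma)=\sigma(\dim\C).
\end{equation}
A braid acts as the identity in $\C^\sigma$ exactly when it does so in $\C$.
Thus conjugation preserves non-degeneracy, property F and the order of the image
of each braid.

\subsection{Loops and the Frobenius--Perron object}
The \emph{loop} of colour $Z$ around an object $V$ is
\[
\omega_Z(V)=\ptr_Z(c_{Z,V}\,c_{V,Z})\in\End(V).
\]
It is natural in $V$. On a simple object $W$ it is the scalar
$\chi_W(Z)=S_{WZ}/d_W$, where $S_{WZ}=\Tr(c_{Z,W}\,c_{W,Z})$. In particular
$\chi_\one=d$. We use the following standard facts, recorded without a
sphericality assumption in \cite[\S\S2.2, 2.4]{La}: the matrix $S$ is symmetric,
each $\chi_W$ is a character, and if $\C$ is non-degenerate then
$W\mapsto\chi_W$ is a bijection from the simple objects to the characters.

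The next proposition is also known. We include its proof.

\begin{proposition}\label{prop:S}
Let $\C$ be non-degenerate.
\begin{enumerate}
\item[(a)] For every object $V$, the morphism
$D^{-1}\sum_Z\overline{d_Z}\,\omega_Z(V)$ is the projection of $V$ onto its
$\one$-isotypic summand.
\item[(b)] The simple object $P$ with $\chi_P=\FP$ satisfies
$|d_P|^2\FP(\C)=D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fusion matrices commute, and their set is closed under transposition, so
they are normal. The rows $d_W\chi_W$ of $S$ are joint eigenvectors of these
matrices with distinct systems of eigenvalues, and are therefore orthogonal. As
$S$ is symmetric, $\Delta=S\overline S$ is real and diagonal. Conjugating gives
$\overline SS=\Delta$, so $\Delta S=S\Delta$. The entries $S_{\one W}=d_W$ are
nonzero, whence $\Delta_{WW}=\Delta_{\one\one}=D$ for every $W$.

The $(W,\one)$ entry of $S\overline S=D\cdot I$ now says that
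$\sum_Z\overline{d_Z}\,\chi_W(Z)=D\,\delta_{W,\one}$, which gives (a) by
naturality. The $(P,P)$ entry gives (b).
\end{proof}

\section{The loop argument}\label{sec:loop}

Assume in this section that $\C$ has property F. Fix a simple object $X$ and put
$V=X\otimes X^*\otimes X$. For simple $Z$, the loops around the first two and the
last two strands of $V$ are
\[
a_Z=\omega_Z(X\otimes X^*)\otimes\id_X,\qquad
b_Z=\id_X\otimes\omega_Z(X^*\otimes X).
\]
We bound the trace of a product of these loops by opening each loop into a new
braid strand.

\begin{lemma}[Loop bound]\label{lem:loop}
For all simple objects $Z_1,\dots,Z_{2k}$,
\[
\bigl|\Tr(a_{Z_1}b_{Z_2}\cdots a_{Z_{2k-1}}b_{Z_{2k}})\bigr|
\le\FP(X)^3\prod_{j=1}^{2k}\FP(Z_j).
\]
\end{lemma}

\begin{proof}
For objects $B,U,Z$, let $L_{B,U,Z}\in\End(B\otimes U\otimes Z)$ carry $Z$ across
$U$, once around $B$, and back:
\[
L_{B,U,Z}=(\id_B\otimes c_{U,Z}^{-1})\,(c_{Z,B}\,c_{B,Z}\otimes\id_U)\,
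(\id_B\otimes c_{U,Z}).
\]
When $Z$ is closed up, $U$ slides off it:
\begin{equation}\label{eq:slide}
\ptr_Z(L_{B,U,Z})=\omega_Z(B)\otimes\id_U .
\end{equation}
\begin{center}
\begin{tikzpicture}[scale=0.5,line width=0.6pt]
\cross{1}{2}{0}\cross{0}{1}{1}\cross{0}{1}{2}\cross{2}{1}{3}
\draw (0,-0.6)--(0,1) (0,3)--(0,4.6) (1,-0.6)--(1,0) (1,4)--(1,4.6)
      (2,1)--(2,3);
\draw (2,4) arc (180:0:0.5) -- (3,0) arc (0:-180:0.5);
\node[below] at (0,-0.6) {$B$};
\node[below] at (1,-0.6) {$U$};
\node[right] at (3,3.2) {$Z$};
\node at (5,2) {$=$};
\begin{scope}[xshift=6.6cm]
\cross{0}{1}{1}\cross{0}{1}{2}
\draw (0,-0.6)--(0,1) (0,3)--(0,4.6) (3.3,-0.6)--(3.3,4.6);
\draw (1,3) arc (180:0:0.4) -- (1.8,1) arc (0:-180:0.4);
\node[below] at (0,-0.6) {$B$};
\node[below] at (3.3,-0.6) {$U$};
\node[right] at (1.8,3.2) {$Z$};
\end{scope}
\end{tikzpicture}
\end{center}
Indeed, naturality of $c_{U,-}$ with respect to $\coev_Z$ and $\ev'_Z$ replaces
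the crossings $c_{U,Z}^{\pm1}$ by $c_{U,Z^*}^{\mp1}$, and these two cancel.

Let $T_j$ be the $j$-th factor in the statement. Write $V=A\otimes B\otimes A'$,
where $B$ is the pair of strands that $T_j$ encircles, and put
$U=A'\otimes Z_1\otimes\dots\otimes Z_{j-1}$. By the hexagon identities,
$g_j=\id_A\otimes L_{B,U,Z_j}$ is the action of a pure braid on
$V\otimes Z_1\otimes\dots\otimes Z_j$. By~\eqref{eq:slide},
$\ptr_{Z_j}(g_j)=T_j\otimes\id$.

Extend each $g_j$ by identity strands on the right, and let $g=g_1\cdots g_{2k}$.
Trace out $Z_{2k},\dots,Z_1$ in this order. When $Z_j$ is reached, $g_j$ is the
only remaining factor that acts on it, and the partial trace replaces $g_j$ by
$T_j\otimes\id$. Hence $\Tr(g)=\Tr(T_1\cdots T_{2k})$. Since $g$ is the action of
a pure braid on $V\otimes Z_1\otimes\dots\otimes Z_{2k}$, the claim follows
from~\eqref{eq:finite}.
\end{proof}

\begin{lemma}[Dimension bound]\label{lem:dimension}
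Let $\C$ be non-degenerate, and put
\[
\lambda=\frac1D\sum_Z|d_Z|\FP(Z).
\]
Then $\lambda|d_X|\ge1$ for every simple object $X$.
\end{lemma}

\begin{proof}
The unit occurs exactly once in $X\otimes X^*$ and in $X^*\otimes X$. So
Proposition~\ref{prop:S}(a) gives two expressions for each of the following
idempotents on $V$:
\begin{align*}
p&=\frac{\coev_X\,\ev'_X}{d_X}\otimes\id_X=\frac1D\sum_Z\overline{d_Z}\,a_Z,\\
q&=\id_X\otimes\frac{\coev'_X\,\ev_X}{d_{X^*}}=\frac1D\sum_Z\overline{d_Z}\,b_Z.
\end{align*}
From the first expressions and the zigzag identities, $\Tr(p)=d_X$ and
$pqp=|d_X|^{-2}p$. Therefore
\[
\Tr\bigl((pq)^k\bigr)=\Tr\bigl((pq)^kp\bigr)=d_X|d_X|^{-2k}.
\]
Now expand $(pq)^k$ using the second expressions, and apply
Lemma~\ref{lem:loop} to each term. This gives
\begin{equation}\label{eq:growth}
|d_X|^{1-2k}\le\FP(X)^3\lambda^{2k}\qquad(k\ge1).
\end{equation}
Thus $(\lambda|d_X|)^{2k}$ is bounded below by a positive constant independent
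of $k$, and so $\lambda|d_X|\ge1$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply in turn Lemma~\ref{lem:dimension} with $X=P$, the Cauchy--Schwarz
inequality~\eqref{eq:CS} and Proposition~\ref{prop:S}(b):
\[
1\le\lambda|d_P|\le|d_P|\sqrt{\FP(\C)/D}=1 .
\]
So equality holds in~\eqref{eq:CS}, and the vectors $(|d_Z|)_Z$ and $(\FP(Z))_Z$
are proportional. Both have the entry $1$ at $Z=\one$, so they are equal. Hence
$\dim(\C)=\FP(\C)$.

By \S\ref{ssec:galois}, every conjugate $\C^\sigma$ satisfies the hypotheses of
the theorem, so it is pseudo-unitary as well. Then~\eqref{eq:galois} gives
$\sigma(\dim\C)=\FP(\C)$ for all $\sigma$. The algebraic integer
$\FP(\C)=\dim(\C)$ is thus fixed by every $\sigma$, and lies in $\Z$.
\end{proof}

\section{Explicit braids of infinite order}\label{sec:explicit}

The braid in the proof of Lemma~\ref{lem:loop} does not depend on $\C$. It is
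$\beta_k=\gamma_1\cdots\gamma_{2k}\in B_{2k+3}$, where
\[
\gamma_j=\tau_j^{-1}\,\sigma_{i+1}\sigma_i^2\sigma_{i+1}\,\tau_j,\qquad
\tau_j=\sigma_{i+2}\sigma_{i+3}\cdots\sigma_{j+2},
\]
with $i=1$ for odd $j$ and $i=2$ for even $j$. With $R$ as in \S\ref{ssec:pure},
let $r_k$ be the largest absolute value of an eigenvalue of
$\rho_{R,2k+3}(\beta_k)$.

\begin{corollary}\label{cor:explicit}
Let $\C$ be a non-degenerate pivotal braided fusion category. If $\C$ is not
pseudo-unitary, then $\lambda|d_P|<1$ and
\[
r_k\ge|d_P|\FP(P)^{-3}\,(\lambda|d_P|)^{-2k}.
\]
If $\C$ is not weakly integral, then $\rho_{R,2k+3}(\beta_k)$ has infinite order
for all sufficiently large $k$.
\end{corollary}

\begin{proof}
Without property F, the estimate~\eqref{eq:finite} holds for the action of
$\beta_k$ with an extra factor $r_k$ on the right. The same is then true
of~\eqref{eq:growth}, and $X=P$ gives the bound on $r_k$. If $\C$ is not
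pseudo-unitary, then~\eqref{eq:CS} is strict, so $\lambda|d_P|<1$.

If $\C$ is not weakly integral, the Galois argument of Section~\ref{sec:main}
shows that some conjugate of $\C$ is not pseudo-unitary. In that conjugate
$r_k>1$ for large $k$, so the image of $\beta_k$ has infinite order. Conjugation
does not change this order.
\end{proof}

\begin{remark}
The Yang--Lee category has two simple objects, $\one$ and $P$, with
$\FP(P)=\varphi$ and $d_P=-\varphi^{-1}$, where $\varphi$ is the golden ratio.
Here $\lambda|d_P|=2/\sqrt5$, so $r_k\ge\varphi^{-4}(5/4)^k$. This exceeds $1$
for $k\ge9$.
\end{remark}

\begin{thebibliography}{ABCPT}

\bibitem[ABCPT]{ABCPT}
J.~Asher, J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez and R.~Tuddenham,
\emph{Property F implies weak integrality for non-degenerate pivotal braided
fusion categories}, arXiv:2611.12836 (2026).

\bibitem[BK]{BK}
B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular
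functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[DK]{DK}
R.~Detcherry and E.~Kalfagianni, \emph{Quantum representations and monodromies
of fibered links}, Adv. Math. \textbf{351} (2019), 676--701.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories},
Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO}
P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of
Math. (2) \textbf{162} (2005), 581--642.

\bibitem[ERW]{ERW}
P.~Etingof, E.~C.~Rowell and S.~Witherspoon, \emph{Braid group representations
from twisted quantum doubles of finite groups}, Pacific J. Math. \textbf{234}
(2008), 33--41.

\bibitem[GN]{GN}
J.~Green and D.~Nikshych, \emph{On the braid group representations coming from
weakly group-theoretical braided fusion categories}, J. Algebra Appl.
\textbf{20} (2021).

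\bibitem[J]{J}
V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983),
1--25.

\bibitem[La]{La}
A.~Lacabanne, \emph{Slightly degenerate categories and $\mathbb Z$-modular
data}, Int. Math. Res. Not. (2021); arXiv:1807.00766.

\bibitem[LR]{LR}
E.~Li and Y.~Ruan, \emph{Property F and weak integrality of braided fusion
categories}, arXiv:2611.06505 (2026).

\bibitem[NR]{NR}
D.~Naidu and E.~C.~Rowell, \emph{A finiteness property for braided fusion
categories}, Algebr. Represent. Theory \textbf{14} (2011), 837--855.

\end{thebibliography}

\end{document}
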